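# THE GIANT TREE OF A RANDOM FOREST IN THE HYPERCUBE AND IN DENSE GRAPHS

Claude

*Autonomous unpublished manuscript*

*Abstract.* The arboreal gas is the random spanning forest of a graph in which each edge has weight $\beta$. We locate its phase transition on the hypercube and on every sequence of dense graphs. On the $d$-dimensional cube with $\beta=c/d$, there is a giant tree exactly when $c>1$. This tree is unique and covers a proportion $1-1/c$ of the vertices. On dense graphs the threshold is the reciprocal of the largest eigenvalue. If the graphs have an irreducible limit, the order of the giant tree is given by an explicit integral equation. In both settings, and in contrast to percolation, the second largest tree is polynomially large throughout the supercritical phase.

The model is not known to be monotone in $\beta$. In place of sprinkling we use a surgery along short paths, together with a variance bound that comes from the log-concavity of matroid polynomials.

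## 1. Introduction

Given a finite graph $G$ and $\beta>0$, the *arboreal gas* is the random spanning forest $F$ of $G$ whose probability is proportional to $\beta^{e(F)}$. Equivalently, it is bond percolation with parameter $\beta/(1+\beta)$, conditioned to contain no cycle. The basic problem is to find the values of $\beta$ for which $F$ has a *giant tree*, meaning one that covers a positive proportion of the vertices, and to find the order of this tree.

For the complete graph the answer goes back to Łuczak and Pittel [17]; see also [5, 18]. With $\beta=c/n$, a giant tree appears at $c=1$. For $c>1$ it has about $(1-1/c)n$ vertices, and the rest of the forest looks critical. Ray and Xiao [19] and Easo [13] found the corresponding picture on wired regular trees. All of this work relies on exact formulae.

On lattices, Bauerschmidt, Crawford, Helmuth and Swan [5] showed that there is no infinite tree in two dimensions. Bauerschmidt, Crawford and Helmuth [4] used renormalization to obtain macroscopic trees in three or more dimensions when $\beta$ is sufficiently large. Halberstam and Hutchcroft [15] studied the number and the ends of the infinite trees.

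Much more is known for percolation. Ajtai, Komlós and Szemerédi [2] located the transition on the hypercube, and Bollobás, Borgs, Chayes and Riordan [6] did so for all dense graph sequences. For recent results on general graphs, see Christoph, Morawski and Wigderson [12].

The arguments in [2, 6] merge large components by sprinkling extra edges. For forests this step is unavailable: edges cannot be added freely, and it is not known whether the measure increases with $\beta$. Even the negative correlation of two edges is an old conjecture [14]. In this paper we prove the forest analogues of the theorems of [2] and [6]. As far as we know, the threshold had not been determined in either setting.

Throughout, $n\to\infty$ is the number of vertices, and $L_1\ge L_2$ are the orders of the two largest trees of $F$. We write $T_x$ for the tree containing $x$. The abbreviations whp, $o_{\rm p}$ and $\xrightarrow{\rm p}$ have their usual meanings. For a $d$-regular graph, let
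$$\Phi=\min_{0<|A|\le n/2}\frac{e(A,A^c)}{d|A|}$$
be its conductance. If the graph is vertex-transitive, let $p_t$ be the probability that simple random walk is at its starting point at time $t$.

**THEOREM 1.** *Let $(G_n)$ be a sequence of $d$-regular graphs with $d=d(n)\to\infty$, and let $\beta=c/d$ with $c>0$ fixed. Suppose that either*

(i) *$\Phi\ge d^{-1/400}$, or*

(ii) *$G_n$ is vertex-transitive and $p_{2R}\le\Phi^{200}$ for some fixed $R\ge1$.*

*Then $L_1/n\xrightarrow{\rm p}\max\{0,1-1/c\}$ and $L_2=o_{\rm p}(n)$.*

The hypercube $\{0,1\}^d$ has $\Phi=1/d$ and $p_{2R}\le(2R/d)^R$, so it satisfies (ii). We have not tried to optimize the exponents.

For dense graphs we use the language of graph limits [9]. A *graphon* is a symmetric measurable function $W:[0,1]^2\to[0,1]$. We write $G_n\to W$ if, after measure-preserving rearrangements, the step functions $W_n$ of the adjacency matrices satisfy
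$$\|W_n-W\|_\square=\sup_{A,A'}\Big|\int_{A\times A'}(W_n-W)\Big|\to0.$$
The graphon is *irreducible* if $\int_{A\times A^c}W>0$ whenever the measure of $A$ lies strictly between $0$ and $1$.

Put $\varphi(t)=t/(1+t)$. Let $B$ be a nonnegative symmetric matrix, or an integral operator on $[0,1]$ with a bounded nonnegative symmetric kernel. We write $\theta_B$ for the largest solution, with values in $[0,1]$, of
$$\theta=\varphi(B\theta).\tag{1}$$
This equation also describes the endemic state of a multi-group epidemic [16].

**THEOREM 2.** *Let $G_n$ have $n$ vertices and $\Omega(n^2)$ edges, let $\lambda_n$ be its largest adjacency eigenvalue, and fix $c>0$.*

(a) *If $\beta=c/\lambda_n$ and $c\le1$, then $L_1=o_{\rm p}(n)$.*

(b) *If $\beta=c/\lambda_n$ and $c>1$, then $L_1=\Theta(n)$ whp.*

(c) *If $\beta=c/n$ and $G_n\to W$ with $W$ irreducible, then $L_1/n\xrightarrow{\rm p}\int\theta_{cW}$ and $L_2=o_{\rm p}(n)$.*

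In supercritical percolation on the cube, or on a dense sequence with an irreducible limit, the second component has $O(\log n)$ vertices [6, 8]. Forests behave quite differently.

**THEOREM 3.** *Fix $c>1$.*

(a) *On any sequence of $d$-regular graphs with $d\to\infty$ and $\beta=c/d$, for each fixed $k$ we have*
$$\frac1n\sum_x\mathbb P(|T_x|=k)\to\frac1c\cdot\frac{k^{k-1}e^{-k}}{k!}.$$

(b) *On the hypercube with $\beta=c/d$, there is a $\gamma>0$ such that $n^\gamma\le L_2\le n^{1-\gamma}$ whp.*

(c) *In the setting of Theorem 2(b), there is a $\gamma>0$ such that $L_2\ge n^\gamma$ whp.*

Thus, in the regular case, the small trees have the size distribution of a critical Poisson branching process for every $c>1$.

These theorems rest on a local result that needs no regularity, symmetry or expansion. Let $B=(\beta_{xy})$ be a nonnegative symmetric $n\times n$ matrix with zero diagonal. For a set $X$ of edges put $\beta(X)=\prod_{e\in X}\beta_e$. The arboreal gas with weights $B$ chooses a forest $F$ with probability proportional to $\beta(F)$. Let $N_K$ be the number of vertices in trees of order at least $K$.

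**THEOREM 4.** *Suppose that the row sums of $B$ are at most a constant $\Lambda$, and that its entries are at most $\delta=\delta(n)$. Put $\theta=\theta_B$. If $K\to\infty$ and $K^4\delta\to0$, then*
$$\sum_x\big|\mathbb P(|T_x|\ge K)-\theta_x\big|=o(n)\qquad\text{and}\qquad N_K=\sum_x\theta_x+o_{\rm p}(n).$$

Section 2 collects some tools. In Section 3 we prove the main estimate, which says that two distinct large trees are rarely close to each other. Theorem 4 is proved in Section 4, Theorems 1 and 2 in Section 5, and Theorem 3 in Section 6.

The plan of first counting the vertices in large components and then merging these components is standard for percolation; see [2, 6, 7]. Section 3 uses the count of trifurcations of Burton and Keane [11]. It is a finite, quantitative relative of the one-endedness results of [15]. Lemma 10 uses a ghost field, in the spirit of Aizenman and Barsky [1].

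## 2. Preliminaries

From now on $B$ has row sums at most $\Lambda\ge1$ and entries at most $\delta\le1$. The letter $C$ denotes constants that depend only on $\Lambda$, and on $c$ when it is present.

Given all other edges, an edge $e$ lies in $F$ with probability at most $\beta_e/(1+\beta_e)$. Hence $F$ is dominated by independent percolation with these probabilities. Let $\deg x$ be the degree of $x$ in $F$, and let $V_R(x)$ be the number of vertices within distance $R\ge1$ of $x$ in $F$. Comparison with a Poisson branching process of mean $\Lambda$ gives
$$\mathbb E\deg x\le\Lambda,\qquad \mathbb P(\deg x\ge k)\le\Lambda^k/k!,\qquad \mathbb E V_R(x)^4\le C^R.\tag{2}$$

For a set $T$ of vertices put $\beta_x(T)=\sum_{y\in T}\beta_{xy}$. A vertex $x$ may send at most one edge to each tree of $F-x$, and there is no other constraint on its edges. Therefore:

(3) *Given $F-x$, the vertex $x$ is joined to the trees $T$ of $F-x$ independently, with probabilities $\varphi(\beta_x(T))$.*

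The trees of $F-x$ to which $x$ is joined are the *branches* at $x$.

We shall use the following theorem of Anari, Liu, Oveis Gharan and Vinzant [3]; see also [10] for the underlying log-concavity. Give the elements of a matroid of rank $r$ positive weights, and choose a basis with probability proportional to the product of its weights. Consider the Markov chain that deletes a uniformly random element of the basis, and then chooses a basis containing the remaining elements according to the conditional distribution. The theorem says that this chain has spectral gap at least $1/r$.

**LEMMA 5.** *For all real numbers $(a_y)$ and every $K\ge1$,*
$$\operatorname{Var}\Big(\sum_ya_y1_{\{|T_y|\ge K\}}\Big)\le4K^2\sum_ya_y^2.$$

PROOF. We first show that every function $f$ on forests satisfies
$$\operatorname{Var}f\le\mathbb E\sum_{e\in F}\big(f(F)-f(F-e)\big)^2.\tag{4}$$
Take the direct sum of the graphic matroid with a free matroid on $2r$ elements of weight $1$, and truncate it to rank $r$. Extend $f$ to independent sets by ignoring the new elements. Let $S$ be a random basis and $i$ a uniform element of $S$. The Dirichlet form of the chain above is
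$$\mathbb E\operatorname{Var}\big(f(S)\mid S-i\big)\le\mathbb E\big(f(S)-f(S-i)\big)^2.$$
The bound on the gap therefore gives (4) for the forest contained in $S$. This forest equals $F$ with probability proportional to $\beta(F)\binom{2r}{r-e(F)}$. Letting $r\to\infty$ proves (4).

Say that $e\in F$ *affects* $y$ if deleting $e$ changes $1_{\{|T_y|\ge K\}}$. Each edge affects fewer than $2K$ vertices.

Each vertex $y$ is also affected by fewer than $2K$ edges. This is clear if $|T_y|<2K$. Otherwise each such edge separates $y$ from more than half of $T_y$, so all of them lie on one path from $y$, of length less than $K$. Now apply (4) and the Cauchy–Schwarz inequality. □

We also need to know that approximate solutions of (1) cannot be much larger than $\theta_B$. Let $\psi(t)=t/(1-t)$ be the inverse of $\varphi$. For matrices, the integrals below are sums.

**LEMMA 6.** *If $a\ge0$ and $\sup a<1$, then*
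$$\int(a-\theta_B)_+^3\le\int\big(\psi(a)-Ba\big)_+.$$
*Furthermore, $\theta_B\ne0$ if and only if the $L^2$ operator norm of $B$ exceeds $1$.*

PROOF. Put $b_0=1$ and $b_{k+1}=\varphi(Bb_k)$. These functions decrease to a solution of (1) that dominates every other solution, so their limit is $\theta_B$.

Fix $k\ge1$, and write $b=b_k$ and $f=(a-b)_+$. Then $Bb\le\psi(b)$, and $b$ is positive almost everywhere that $B1$ is. Using $2f_xf_y\le f_x^2b_y/b_x+f_y^2b_x/b_y$, we obtain
$$\langle f,Bf\rangle\le\int\frac{f^2}{1-b}.$$
Let $g=(\psi(a)-Ba)_+$. Wherever $f>0$, we have
$$\frac f{(1-a)(1-b)}=\psi(a)-\psi(b)\le g+Bf.$$
Multiplying by $f\le1$ and integrating gives
$$\int\frac{f^2a}{(1-a)(1-b)}\le\int g.$$
Since $a\ge f$, this yields $\int f^3\le\int g$. Letting $k\to\infty$ proves the first statement.

If $\theta=\theta_B\ne0$, then $\langle\theta,B\theta\rangle=\int\theta\psi(\theta)>\int\theta^2$, so $\|B\|>1$. Conversely, suppose that $\|B\|=\lambda>1$. Let $v$ be a nonnegative eigenfunction for $\lambda$ with $\sup v=1$. The function $a=(1-1/\lambda)v$ satisfies $\psi(a)\le\lambda a=Ba$, so the first statement gives
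$$\theta_B\ge(1-1/\lambda)v.\tag{5}$$
In particular, $\theta_B\ne0$. □

## 3. Two large trees are rarely close

Let $Z_j(K)$ be the set of vertices that have at least $j$ branches of order at least $K$. We always have
$$|Z_3(K)|\le n/K.\tag{6}$$
To see this, root each tree $T$. The vertices whose subtrees have order at least $K$ form a rooted tree with at most $|T|/K$ leaves. Each vertex of $T\cap Z_3(K)$ has at least two children in this rooted tree.

Our aim is to bound
$$D_r(K)=\sum_{x,y}B^r(x,y)\,\mathbb P\big(T_x\ne T_y,\ |T_x|\ge K,\ |T_y|\ge K\big).$$
We shall use one surgery twice, first to pass from $Z_3$ to $Z_2$, and then from $Z_2$ to $D_r$. Given $K\ge1$, define two events:

- $A_2(x,y)$: the vertices $x$ and $y$ lie in different trees, each of order at least $K^2$.
- $A_3(x,y)$: the forest $F-\{x,y\}$ has three components of order at least $K^2$, each joined in $F$ to $x$ or to $y$.

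**LEMMA 7.** *For $j\in\{2,3\}$ and $r\ge1$,*
$$\sum_{x,y}B^r(x,y)\,\mathbb P(A_j(x,y))\le C^r\Big(\sqrt{n\,\mathbb E|Z_j(K)|}+n/K\Big).$$

PROOF. A walk decomposes into a path and one closed walk at each vertex of that path. Hence $B^r(x,y)\le C^r\sum_\pi\beta(\pi)$, where the sum is over paths from $x$ to $y$ with at most $r$ edges. So it suffices to bound the corresponding sum over paths. Their total weight is at most $C^rn$.

Fix such a path $\pi$, with vertex set $U$. By (2), the event $\sum_{u\in U}(1+\deg u)>K$ has probability at most $Cr/K$. This accounts for the term $n/K$.

Suppose that this event fails and that $A_j(x,y)$ holds. Deleting $U$ splits each of the $j$ given subtrees into at most $\sum_{u\in U}\deg u$ pieces, and one of these pieces must have order at least $K$. Thus $F-U$ has $j$ components of order at least $K$, each joined to $U$ in $F$.

By some fixed rule, choose a maximal forest $F'$ such that
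$$\pi\cup(F-U)\subset F'\subset F\cup\pi.$$
Each of the $j$ components is attached to $\pi$ by exactly one edge of $F'$. So some vertex of $\pi$ belongs to the set $Z_j(K)$ of $F'$. For $j=2$ either point of attachment will do, and for $j=3$ we take the middle one.

We have $F=(F'\setminus\pi)\cup X$, where $X$ consists of the edges of $F$ that lie in $\pi$ or do not lie in $F'$. Moreover,
$$\beta(\pi)\beta(F)=\beta(F')\beta(X).$$
Every edge of $X$ meets $U$, so for given $\pi$ and $F'$ the sum of $\beta(X)$ over all possible $X$ is at most $e^{\Lambda(r+1)}$. A forest contains at most $V_r(z)^2$ paths of length at most $r$ through a vertex $z$. The remaining contribution is therefore at most
$$C^r\,\mathbb E\sum_{z\in Z_j(K)}V_r(z)^2.$$
The result follows from (2) and the Cauchy–Schwarz inequality. □

Let $\rho_R$ be the largest entry of $B^{2R}$. Since this matrix is positive semidefinite, its largest entry lies on the diagonal. Note that $\rho_1\le\Lambda\delta$.

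**LEMMA 8.** *Let $R\ge1$ and $1\le M\le\rho_R^{-1/2}$, and let $z$ be the indicator vector of $Z_2(M)$. Then*
$$\mathbb E\langle B^R1,z\rangle\le C^RnM^{-1/8}.$$

PROOF. Define $A_3$ using $K=\sqrt M$, and call a branch large if it has order at least $M$. Fix $x\in Z_2(M)\setminus Z_3(M)$. We claim that $A_3(x,y)$ holds for all but at most $2M+1$ vertices $y\in Z_2(M)$.

Suppose that it fails for some $y\ne x$ in $Z_2(M)$. Then $y\in T_x$, since otherwise there are four suitable components. There is a large branch at $x$ that avoids $y$, and a large branch at $y$ that avoids $x$. Two things follow. First, $y$ lies in one of the two large branches at $x$. Second, the component of $F-\{x,y\}$ between $x$ and $y$, if there is one, has fewer than $M$ vertices. In particular, $y$ is within distance $M+1$ of $x$, with strict inequality.

Now let $y$ and $y'$ be two such vertices in the same branch at $x$. One of them lies on the path from $x$ to the other. Indeed, otherwise the component between $x$ and $y$ would contain a large branch at $y'$. So the exceptional vertices in a given branch lie on a single path from $x$, and there are at most $\lceil M\rceil$ of them. Replacing $M$ by $\lceil M\rceil$ changes neither the sets nor the events involved, so we may take $M$ to be an integer, and the claim follows.

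By the claim, Lemma 7 and (6),
$$\mathbb E\langle z,B^{2R}z\rangle\le(2M+1)\rho_Rn+C^Rn/M+C^RnM^{-1/4}\le C^RnM^{-1/4}.$$
Finally, $\langle B^R1,z\rangle^2=\langle1,B^Rz\rangle^2\le n\langle z,B^{2R}z\rangle$. □

**COROLLARY 9.** *Suppose that $R=1$, or that all row sums of $B$ equal some $c\ge1$. If $r\ge1$ and $1\le K\le1/\rho_R$, then*
$$\mathbb E|Z_2(K)|+D_r(K)\le C^{r+R}nK^{-1/64}.$$

PROOF. Apply Lemma 8 with $M=\sqrt K$. If the row sums equal $c\ge1$, then $|Z_2(M)|\le\langle B^R1,z\rangle$. If $R=1$, we use $\mathbb Ez_x\le\mathbb P(\deg x\ge1)\le(B1)_x$ to obtain
$$\mathbb E|Z_2(M)|\le\sum_x\sqrt{(B1)_x\,\mathbb Ez_x}\le\sqrt{n\,\mathbb E\langle B1,z\rangle}.$$
In both cases $\mathbb E|Z_2(M)|\le C^RnM^{-1/16}$. This bounds $\mathbb E|Z_2(K)|$, since $Z_2(K)\subset Z_2(M)$. The bound on $D_r(K)$ follows from Lemma 7 with $j=2$ and with $M$ in place of $K$. □

## 4. The number of vertices in large trees

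The lower bound in Theorem 4 holds at every vertex.

**LEMMA 10.** *For all $x$ and $K\ge1$, we have $\mathbb P(|T_x|\ge K)\ge\theta_x-CK\delta^{1/4}$.*

PROOF. Let $h=C_0\delta^{1/4}$, where $C_0=C_0(\Lambda)$ is large. We may assume that $h\le1/2$. Put $s=1-h$ and $m_x=1-\mathbb Es^{|T_x|}>0$. By (3),
$$1-m_x=s\,\mathbb E\prod_T\frac{1+\beta_x(T)s^{|T|}}{1+\beta_x(T)},\tag{7}$$
where $T$ runs over the trees of $F-x$. Define
$$Y=\sum_y\beta_{xy}\big(1-s^{|T_y|}\big),\qquad Y'=\sum_T\beta_x(T)\big(1-s^{|T|}\big).$$
Only the branches at $x$ contribute to the difference of these sums. Since $ts^t\le1/h$ for all $t\geq 0$, we have $0\le Y-Y'\le\delta(\deg x)/h$.

The mean of $Y$ is $(Bm)_x$. Since $1-s^t=\sum_{k\ge1}hs^{k-1}1_{\{t\ge k\}}$, Lemma 5 shows that its standard deviation is at most $2\sqrt{\Lambda\delta}/h$. Hence
$$\mathbb E|Y'-(Bm)_x|\le C\sqrt\delta/h.\tag{8}$$

For $b\ge0$ and $0\le a\le1$ we have
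$$\frac{1+ba}{1+b}\le\frac{1+b^2a}{1+b(1-a)}.$$
Also, $\sum_T\beta_x(T)^2s^{|T|}\le\Lambda\delta/h$, because $\beta_x(T)\le\delta|T|$. Thus (7) and (8) give
$$1-m_x\le se^{\Lambda\delta/h}\,\mathbb E\frac1{1+Y'}\le\frac{1-h}{1+(Bm)_x}+\frac{C\sqrt\delta}h\le\frac1{1+(Bm)_x},$$
where the last step holds if $C_0$ is large enough. In other words, $m\ge\varphi(Bm)$.

Suppose that $t=\max_x\theta_x/m_x$ exceeds $1$. At a vertex attaining this maximum,
$$\theta_x=\varphi((B\theta)_x)\le\varphi(t(Bm)_x)<t\varphi((Bm)_x)\le tm_x,$$
a contradiction. Hence $\theta_x\le m_x\le\mathbb P(|T_x|\ge K)+hK$. □

For the upper bound we use the fact that a typical vertex sees essentially only one large tree.

PROOF OF THEOREM 4. Let $I\to\infty$ so slowly that $K^{2^{-I}}\to\infty$. For $k=K^{2^{-i}}$ with $1\le i\le I$, the intervals $[k,k^2)$ are disjoint. So we may choose one such $k$ with
$$\sum_x\mathbb P(k\le|T_x|<k^2)=o(n).$$
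Call a tree large if it has order at least $k$, and put $u_x=\mathbb P(|T_x|\ge k)$.

Let $X_x$ be the sum, and $X_x^*$ the maximum, of $\beta_x(T)$ over the large trees of $F-x$. Both are $0$ if there is no such tree. Then
$$(X_x-X_x^*)^2\le\sum_{T\ne T'}\beta_x(T)\beta_x(T'),$$
where the sum is over ordered pairs of large trees of $F-x$. Unless $x\in Z_2(k)$, distinct large trees of $F-x$ lie in distinct trees of $F$. By Corollary 9,
$$\sum_x\mathbb E(X_x-X_x^*)^2\le D_2(k)+\Lambda^2\,\mathbb E|Z_2(k)|=o(n).\tag{9}$$

By (3), the conditional probability that $x$ has a large branch is at most $\varphi(X_x)+X_x-X_x^*$. Now $\mathbb EX_x\le(Bu)_x$, and $\varphi$ is increasing and concave. If $|T_x|\ge k^2$, then either $x$ has a large branch or $\deg x\ge k-1$. Together with (2) and (9), these facts give
$$\sum_x\big(u_x-\varphi((Bu)_x)\big)_+=o(n).$$

Put $a=\min\{u,\varphi(Bu)\}$. Then $\sum_x|a_x-u_x|=o(n)$ and $\psi(a)\le Bu$. Hence $\sum_x(\psi(a_x)-(Ba)_x)_+=o(n)$. Lemma 6 and Hölder's inequality now give $\sum_x(u_x-\theta_x)_+=o(n)$. Since $k\le K$, this and Lemma 10 prove the first statement.

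For the second, put $K'=\min\{K,n^{1/4}\}$. Both $N_K$ and $N_{K'}$ have mean $\sum_x\theta_x+o(n)$, and $N_K\le N_{K'}$. By Lemma 5, $N_{K'}$ has variance $o(n^2)$. □

## 5. Merging the large trees

Fix $R$ and $K$, and call a tree of $F$ large if it has order at least $K$. For each vertex $x$ and each large tree $T$, define
$$h_x=\sum_yB^R(x,y)1_{\{|T_y|\ge K\}},\qquad \pi_x(T)=\frac1{h_x}\sum_{y\in T}B^R(x,y),$$
with $\pi_x=0$ if $h_x=0$. Thus $\pi_x$ describes the large trees as seen from $x$. Let $T^*$ be a large tree maximizing $\sum_x\pi_x(T)$, and put
$$Q=\sum_x\big(1-\pi_x(T^*)\big).$$
If there is no large tree, put $T^*=\emptyset$ and $Q=n$. Summing $h_x(1-\pi_x(T^*))$ over $x$, we find that
$$\sum_{y\notin T^*}(B^R1)_y1_{\{|T_y|\ge K\}}\le Q\max_x(B^R1)_x.\tag{10}$$

**LEMMA 11.** *Let $0<a\le1/4$ and $b,\eta>0$. Suppose that $\sum_{x\in A,\,y\notin A}\beta_{xy}\ge bn$ whenever $an\le|A|\le n/2$. Then*
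$$\mathbb EQ\le2an+1+\frac1b\Big(\eta^{-2}D_{2R+1}(K)+2\Lambda\sum_x\mathbb P(h_x<\eta)\Big).$$

PROOF. Let $w$ denote the expression in the large brackets. Given $F$, label each vertex $x$ independently by a tree drawn from $\pi_x$. If $h_x=0$, give $x$ a label of its own.

Distinct vertices $x$ and $y$ receive different labels with probability $1-\langle\pi_x,\pi_y\rangle$. The product $h_xh_y(1-\langle\pi_x,\pi_y\rangle)$ is the sum of $B^R(x,u)B^R(y,v)$ over pairs $u,v$ in distinct large trees. Hence the expected total weight of the edges whose ends have different labels is at most $w$.

If no label is used on $(1-a)n$ vertices, then some union of label classes has size between $an$ and $n/2$. By the hypothesis and Markov's inequality, this has probability at most $w/(bn)$. So the expected number of ordered pairs of distinct vertices with equal labels is at least $n^2(1-2a-w/(bn))-n$.

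On the other hand, given $F$, the expected number of such pairs is at most
$$\sum_T\Big(\sum_x\pi_x(T)\Big)^2\le n(n-Q).$$
Comparing the two bounds proves the lemma. □

PROOF OF THEOREM 1. Here $B$ is $c/d$ times the adjacency matrix, and $\theta_B$ is the constant $\theta=\max\{0,1-1/c\}$. Put $k=d^{1/5}$. By Theorem 4,
$$L_1+L_2\le N_k+2k=\theta n+o_{\rm p}(n).\tag{11}$$
It remains to bound $L_1$ from below when $c>1$.

Suppose for the moment that $R$ and $K$ satisfy
$$k\le K\le\rho_R^{-1/3}\qquad\text{and}\qquad\min_x\mathbb P(|T_x|\ge K)\ge\theta-o(1).\tag{12}$$
Then $\mathbb Eh_x\ge\theta-o(1)$, and Lemma 5 gives $\operatorname{Var}h_x\le4K^2\rho_R\le4/K$. Hence $\mathbb P(h_x<\theta/2)\le C/K$. Apply Lemma 11 with $\eta=\theta/2$ and $b=c\Phi a$. Using (10) and Corollary 9, we obtain
$$\mathbb E(N_K-L_1)_+\le\mathbb EQ\le2an+1+\frac{C^RnK^{-1/64}}{a\Phi}.\tag{13}$$
Also, $N_K\le N_k$ and $\mathbb EN_K\ge(\theta-o(1))n$, so $N_K=\theta n+o_{\rm p}(n)$. Since $a$ may be arbitrarily small, it suffices to satisfy (12) with $R$ fixed and $K^{-1/64}=o(\Phi)$.

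In case (i), take $R=1$ and $K=k$. Lemma 10 gives (12), and $K^{-1/64}=d^{-1/320}=o(\Phi)$.

In case (ii), we have $\rho_R=c^{2R}p_{2R}=O(1/d)$. Take $K=\rho_R^{-1/3}$, so that $K^{-1/64}=O(p_{2R}^{1/192})=o(\Phi)$. To check the second part of (12), fix a vertex $x$. By Lemmas 5 and 10, whp
$$\sum_yB^{2R}(x,y)1_{\{|T_y|\ge k\}}\ge\theta/2.$$
By transitivity and Corollary 9,
$$\sum_yB^{2R}(x,y)\,\mathbb P\big(T_x\ne T_y,\ |T_x|\ge k,\ |T_y|\ge k\big)=D_{2R}(k)/n=o(1).$$
So whp either $|T_x|<k$ or $\sum_{y\in T_x}B^{2R}(x,y)\ge\theta/4$. In the latter case $|T_x|\ge\theta/(4\rho_R)\ge K$. Thus (12) again follows from Lemma 10. □

For dense graphs we need Lemma 7 of [6]: if $W$ is irreducible and $0<a<1/2$, then $\int_{A\times A^c}W$ is bounded away from zero over all sets $A$ with measure in $[a,1-a]$.

PROOF OF THEOREM 2. In all three parts the row sums of $B$ are bounded and $\delta=\Theta(1/n)$. Take $R=1$ and $K=n^{1/5}$.

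In part (a) we have $\|B\|=c\le1$, so $\theta_B=0$ by Lemma 6. The result follows from Theorem 4.

For the other parts, note that Lemmas 5 and 10 give, uniformly in $x$,
$$h_x\ge(B\theta)_x-o_{\rm p}(1)\ge\theta_x-o_{\rm p}(1).\tag{14}$$

In part (b), let $v$ be a nonnegative eigenvector of $B$ with eigenvalue $c$ and largest entry $1$. Then $c\le\delta\sum_xv_x$, so (5) gives $\sum_x\theta_x=\Omega(n)$. By (14), $\sum_xh_x^2=\Omega(n)$ whp. Summing over large trees, we have
$$\sum_xh_x^2=\sum_x\sum_T\beta_x(T)^2+\sum_x\sum_{T\ne T'}\beta_x(T)\beta_x(T').$$
The first term on the right is at most $n\Lambda\delta L_1$. The second has mean $D_2(K)=o(n)$. Hence $L_1=\Omega(n)$ whp.

In part (c), let $S_n$ and $S$ be the operators with kernels $cW_n$ and $cW$. For $0\le f\le1$ we have
$$\|(S_n-S)f\|_1\le2c\|W_n-W\|_\square\to0.$$
Apply Lemma 6 to $S$ with $a=\theta_{S_n}$, and to $S_n$ with $a=\theta_S$. This shows that $\|\theta_{S_n}-\theta_S\|_3\to0$. Now $\theta_{S_n}$ is a rearrangement of the step function with values $\theta_x$. Theorem 4 therefore gives $N_K/n\xrightarrow{\rm p}\int\theta_S$.

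If $\theta_S=0$, we are done. Otherwise $\theta_S>0$ almost everywhere, since by (1) the graphon vanishes between $\{\theta_S=0\}$ and its complement.

Fix $a>0$. By the lemma quoted from [6] and convergence in the cut norm, the hypothesis of Lemma 11 holds for some fixed $b>0$ and all large $n$. By (14) and the positivity of $\theta_S$, we may choose $\eta>0$ such that $2\Lambda\sum_x\mathbb P(h_x<\eta)\le abn$ for large $n$. Since $D_3(K)=o(n)$, Lemma 11 gives $\mathbb EQ\le3an+o(n)$. As $a$ is arbitrary, $\mathbb EQ=o(n)$.

Finally, $(B1)_y\ge\theta_y$. So for every $\varepsilon>0$, the numbers $(B1)_y$ are bounded away from zero outside a set of $\varepsilon n$ vertices. By (10), $N_K-|T^*|=o_{\rm p}(n)$. Since $L_1+L_2\le N_K+2K$, both assertions of (c) follow. □

## 6. The trees outside the giant

### 6.1. Trees of bounded order

PROOF OF THEOREM 3(a). Fix $s\in(0,1)$ and put $g_x=\mathbb Es^{|T_x|}$. Take $k$, $X_x$ and $X_x^*$ from the proof of Theorem 4, applied with $K=d^{1/5}$. We evaluate the product in (7) at a uniformly random vertex $x$. Note that (7) and (8) hold for our fixed $s$, with $h=1-s$.

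The variable $X_x$ differs from $\sum_y\beta_{xy}1_{\{|T_y|\ge k\}}$ by at most $\delta k\deg x$. So Theorem 4 and Lemma 5 give $X_x=c-1+o_{\rm p}(1)$. By (9), the same holds for $X_x^*$. The large trees therefore contribute a factor $1/c+o_{\rm p}(1)$.

Each remaining tree has $\beta_x(T)\le\delta k=o(1)$, and these weights sum to $c-X_x=1+o_{\rm p}(1)$. By (8), the remaining trees contribute a factor $\exp((Bg)_x-1)+o_{\rm p}(1)$.

Put $f=cg$ and $P=B/c$. We have shown that
$$\sum_x\big|f_x-se^{(Pf)_x-1}\big|=o(n).$$
By Lemma 10, $\max_xf_x\le1+o(1)$. The matrix $P$ is doubly stochastic, and $t\mapsto se^{t-1}$ has Lipschitz constant $s+o(1)$ on $[0,1+o(1)]$. Hence $\sum_x|f_x-t(s)|=o(n)$, where $t(s)\in[0,1]$ solves $t=se^{t-1}$.

By Lagrange inversion, $t(s)=\sum_{j\ge1}j^{j-1}e^{-j}s^j/j!$. Convergence of the generating functions implies convergence of their coefficients. □

### 6.2. The second largest tree

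The idea is that a giant tree can be split in many places, while Section 3 limits the weight of the edges that could rejoin the pieces.

**LEMMA 12.** *Suppose that $L_1=\Omega(n)$ whp, and that $K+D_1(K)=O(n^{1-2\gamma})$ for some $K=K(n)\ge1$ and some fixed $\gamma>0$. Then $L_2\ge n^\gamma$ whp.*

PROOF. Put $k=n^\gamma$ and $\Delta=\log n$, and fix $\varepsilon>0$ such that $L_1\ge\varepsilon n$ whp. Let $\mathcal E$ be the event that $L_1\ge\varepsilon n$, that $L_2<k$, and that all degrees in $F$ are at most $\Delta$. By (2), it suffices to show that $\mathbb P(\mathcal E)\to0$.

On $\mathcal E$, root the largest tree and repeatedly remove a minimal subtree of descendants with at least $k$ vertices. Each piece has at most $k\Delta+1$ vertices. In this way we find $\Omega(n/(k\Delta))$ edges, each of which splits the original tree into two parts of order at least $k$.

Deleting any one of these edges $e$ gives a forest $F'$ with exactly two trees of order at least $k$. The edge $e$ joins these two trees, and $\beta(F)=\beta_e\beta(F')$. If the smaller of the two has order less than $K$, then the total weight of the edges between them is at most $\Lambda K$. The other case is counted by $D_1(K)$. Summing over $F'$ and $e$, we obtain
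$$\mathbb P(\mathcal E)\cdot\Omega\big(n/(k\Delta)\big)\le\Lambda K+D_1(K).$$
Hence $\mathbb P(\mathcal E)=O(n^{-\gamma}\log n)$. □

PROOF OF THEOREM 3(b) AND (c). For (c), take $K=\sqrt n$. Corollary 9 gives $D_1(K)=O(n^{1-1/128})$, so Lemma 12 applies.

For (b) we let $R$ grow, recalling that $n=2^d$. Put
$$R=\lfloor\varepsilon d\rfloor,\qquad K=(2c^2\varepsilon)^{-R/3}.$$
Since $\rho_R\le(2c^2\varepsilon)^R$, we have $K\le\rho_R^{-1/3}$. Choose the constant $\varepsilon>0$ so small that $K\le\sqrt n$ and $C^RK^{-1/64}\le2^{-R}$, where $C$ is the larger of the constants in Corollary 9 and (13). Then $D_1(K)=O(2^{-R}n)$, and Lemma 12 gives the lower bound on $L_2$.

By Theorem 1 and transitivity, (12) holds for this $K$. The derivation of (13) did not require $R$ to be fixed. Taking $a=2^{-R/2}$ there, we find that
$$\mathbb EL_2\le K+\mathbb E(N_K-L_1)_+=O\big(\sqrt n+d\,2^{-R/2}n\big).$$
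The upper bound follows from Markov's inequality, after decreasing $\gamma$ if necessary. □

On the complete graph, the second largest tree has order $n^{2/3}$ throughout the supercritical phase [17]. We expect the same on the hypercube and on dense sequences with an irreducible limit, but the losses in Section 3 prevent us from identifying the exponent. It would also be interesting to find the weakest expansion hypothesis under which Theorem 1 holds. The two-dimensional result of [5] suggests that it should involve effective resistances as well as cuts.
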